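\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\def\co{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{The coarse rigidity of commensurizer subgroups in two-dimensional right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a coarse embedding of a two-dimensional right-angled Artin group, defined by a graph with no vertices of degree less than two, into a CAT(0) square complex carries the commensurizer of each generator close to a convex product of a tree and a line. We use this to decide which right-angled Artin groups coarsely embed in a product of two trees, and which right-angled Artin groups defined by cycles coarsely embed in one another.
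\end{abstract}

\section{Introduction}

A map $f$ between metric spaces is a {\em coarse embedding} if there are a number $L$ and a nondecreasing unbounded function $\rho$ such that
$$\rho(d(x,y)) \leq d(f(x),f(y)) \leq L\,d(x,y)+L$$
for all $x$ and $y$. Inclusions of finitely generated subgroups are coarse embeddings, and so are quasi-isometric embeddings. Because $\rho$ may grow arbitrarily slowly, a coarse embedding need not be injective on asymptotic cones, and the usual proofs of quasi-isometric rigidity do not apply to it.

Our subject is the following problem: when does one right-angled Artin group coarsely embed in another? For subgroups, the corresponding problem was studied by Kim and Koberda \cite{KK}, and for quasi-isometric embeddings by Bader, Bensaid and Petyt \cite{BBP1,BBP2}. For coarse embeddings, Bensaid, Genevois and Tessera \cite{BGT} obtain obstructions from coarse separation, and Hagen and Sisto \cite{HS} obtain obstructions from products of trees. Hagen and Sisto also pose the problem of finding further ones. As far as we know, it has remained open even whether the group of the pentagon coarsely embeds in the group of the hexagon, or in a product of two trees.

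We show that in dimension two a coarse embedding must respect the commensurizers of the generators, and that this settles such questions. The terminology is as follows.

\begin{defn}
Let $\Gamma$ be a finite simple graph. The group $A(\Gamma)$ has a generator for each vertex, and two generators commute when they are adjacent. A {\em standard geodesic} is a coset $g\langle v\rangle$, and a {\em standard flat} is a coset $g\langle v,w\rangle$ with $v$ and $w$ adjacent. The {\em commensurizer} of $\langle v\rangle$ is the union of the cosets of $\langle v\rangle$ at finite Hausdorff distance from it. It is the subgroup $\langle \st(v)\rangle$ generated by the star of $v$.
\end{defn}

Here is our main result. A line in a square complex is called straight if it is both an edge path and a CAT(0) geodesic.
\\

\noindent {\bf Theorem \ref{main}.} {\it
Let $\Gamma$ be a triangle-free graph in which every vertex has degree at least two, let $X$ be a CAT(0) square complex, and let $f\co A(\Gamma)\to X$ be a coarse embedding. Then, up to uniformly bounded Hausdorff distance, $f$ takes standard flats to flats, standard geodesics to straight lines, and cosets of the commensurizers of generators to convex subcomplexes of the form $\R\times T$, with $T$ a tree. The restriction of $f$ to each of these cosets is a quasi-isometric embedding.
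}
\\

The proof adapts the idea behind Vavrichek's theorem \cite{Vav} on the quasi-isometry invariance of commensurizers, which builds on work of Papasoglu \cite{Papa}. She regards a commensurizer as a union of parallel lines, and shows that a line with three sides has too little freedom to be moved away from a subgroup. Her lines separate the ambient group, and their sides are complementary components. Our lines need not separate anything. Their three sides are half-planes, which we push forward as chains.

The use of supports of top-dimensional cycles comes from the work of Bestvina, Kleiner and Sageev on quasiflats \cite{BKS}; see also \cite{Huang}. Branching conditions play a similar part for quasi-isometric embeddings in \cite{BBP1}. What allows us to handle coarse embeddings is Proposition \ref{few}, which shows that the cycle carried by any coarsely embedded plane has a uniformly bounded number of non-flat vertices.

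The first application answers the question of embeddability in a product of two trees. The trees need not be locally finite.
\\

\noindent {\bf Corollary \ref{trees}.} {\it
The group $A(\Gamma)$ coarsely embeds in a product of two simplicial trees if and only if $\Gamma$ is bipartite.
}
\\

More generally, Theorem \ref{main} gives an obstruction that can be read off from the defining graphs.
\\

\noindent {\bf Corollary \ref{hom}.} {\it
Let $\Lambda$ be a triangle-free graph with at least one edge. If $A(\Gamma)$ coarsely embeds in $A(\Lambda)$, then there is a graph homomorphism $\Gamma\to\Lambda$.
}
\\

\noindent {\bf Corollary \ref{universal}.} {\it
No CAT(0) square complex of bounded degree admits coarse embeddings of all two-dimensional right-angled Artin groups.
}
\\

If $\Lambda$ has no cycles of length three or four, we obtain an embedding of extension graphs (Theorem \ref{ext}). This leads to a complete answer for the cycles $C_n$.
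\\

\noindent {\bf Corollary \ref{cycles}.} {\it
Let $m,n\geq 5$. The following are equivalent.
\begin{enumerate}
\item $A(C_m)$ coarsely embeds in $A(C_n)$.
\item $A(C_m)$ quasi-isometrically embeds in $A(C_n)$.
\item Either $m=n$, or $m=n+p(n-4)+q(n-2)$ for integers $p\geq 1$, $q\geq 0$.
\end{enumerate}
}

The equivalence of (2) and (3) is due to Bader, Bensaid and Petyt \cite{BBP2}. We prove that (1) implies (3), without using their work. Their paper \cite{BBP1} is the closest predecessor of our other results, and obtains extension graph embeddings and obstructions to embedding in products of trees when $f$ is assumed to be quasi-isometric.

We do not decide coarse embeddability for every pair of graphs. Our arguments use disc diagrams, and give no information about targets of dimension three or more.

\section{Basic definitions and facts about coarsely embedded planes}\label{planes}

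In this section we associate a subcomplex $S$ to a coarsely embedded plane, and show that $S$ is flat away from boundedly many vertices. Three-sided lines will not appear until the next section.

Throughout, $X$ is a CAT(0) cube complex of dimension at most two, not necessarily locally finite. Its vertex links are simple graphs without triangles. Distances between vertices are measured in the 1-skeleton, while angles and convexity refer to the CAT(0) metric. The two metrics are bilipschitz equivalent.

An edge path is {\em straight} if consecutive edges are distinct and do not span a square. Such a path is a CAT(0) geodesic. A {\em patch of radius $R$} is a subcomplex isomorphic to the standard tiling of $[-R,R]^2$, and a {\em flat} is a subcomplex isomorphic to that of $\R^2$. Chains have coefficients in $\Z/2$, and we identify a chain with its set of cells. We use three standard facts; see \cite{BH}.

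\begin{itemize}
\item[(X1)] A combinatorial map $[-R,R]^2\to X$ that is injective on links is an isometric embedding. Indeed, 4-cycles and paths of length two are induced subgraphs of any triangle-free graph, so the map is a local isometry. In particular, patches and flats are convex.
\item[(X2)] An edge loop of length $\ell$ bounds a disc diagram with at most $\ell^2$ squares, contained in the $\ell$-neighborhood of the loop.
\item[(X3)] A finite 2-chain in $X$ is determined by its boundary.
\end{itemize}

A vertex of a square complex $Z$ is {\em regular} if its link in $Z$ is a 4-cycle, and {\em singular} otherwise. Suppose that all vertices within distance $2R$ of $y$ in $Z$ are regular. Then developing from $y$ gives a combinatorial map $[-R,R]^2\to Z$, centered at $y$, that is injective on links.

\begin{defn}
A map $f$ from the vertices of a square complex to the vertices of $X$ is an {\em $(L,\rho)$-embedding} if $\rho(d(p,q))\leq d(f(p),f(q))\leq L\,d(p,q)$ for all $p,q$. Here $L\geq1$, and $\rho$ is nondecreasing and unbounded.
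\end{defn}

\begin{convention}
In Sections \ref{planes} and \ref{three}, a {\em constant} is a number depending only on $L$ and $\rho$. The letter $C$ denotes a constant, whose value may change from one occurrence to the next.
\end{convention}

Let $P$ be the standard tiling of $\R^2$, and let $f\co P\to X$ be an $(L,\rho)$-embedding. Extend $f$ over edges by geodesic edge paths, and over squares by the diagrams of (X2). This gives a chain map $f_\#$. Let $Y$ be the union of the images of the cells of $P$. The number of cells of $Y$ in a ball of radius $K$ in $X$ is bounded in terms of $K$, $L$ and $\rho$.

For each vertex $y$ of $Y$, choose a vertex $g(y)$ of $P$ with $d(fg(y),y)\leq C$. Then $d(gf(p),p)\leq C$, and
$$d(y,y')\leq L\,d(g(y),g(y'))+C.$$
Vertices of $Y$ at bounded distance in $X$ have images under $g$ at bounded distance. In particular, $g$ is $C$-Lipschitz along edge paths {\em in $Y$}. Extend $g$ to a chain map $g_\#$ from $Y$ to $P$, using paths and fillings of bounded size. Both $f_\#$ and $g_\#$ are defined on locally finite chains.

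\begin{lem}\label{homotopy}
If $c$ is a locally finite 2-chain in $Y$, then $f_\#g_\#c$ agrees with $c$ outside the $C$-neighborhood of $\partial c$. The same holds for $g_\#f_\#c$, if $c$ is a 2-chain in $P$.
\end{lem}

\begin{proof}
For a vertex $y$ of $Y$, let $h_0(y)$ be a geodesic edge path in $X$ from $y$ to $fg(y)$. For an edge $e$, use (X2) to find a 2-chain $h_1(e)$ within distance $C$ of $e$, with boundary $e+f_\#g_\#e+h_0\partial e$. For any square $\sigma$, the finite chain $\sigma+f_\#g_\#\sigma+h_1\partial\sigma$ is a cycle, so it vanishes by (X3). Summing over $c$ gives $c+f_\#g_\#c=h_1\partial c$. The argument in $P$ is identical.
\end{proof}

Let $[P]$ be the sum of all the squares of $P$, let $z=f_\#[P]$, and let $S\subset Y$ be the union of the squares of the cycle $z$. By Lemma \ref{homotopy}, $g_\#z=[P]$. Hence there is a constant $K_0$ such that every $f(p)$ lies within $K_0$ of a vertex of $S$.

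The next lemma says that any large patch in $Y$ is, in its interior, all of $S$.

\begin{lem}\label{patch}
For each $K\geq 2$ there is $K'=K'(K,L,\rho)$ with the following property. If $Q\subset Y$ is a patch, and $y$ is a vertex of $Q$ with $d(y,\partial Q)\geq K'$, then $S$ and $Q$ have the same squares within distance $K$ of $y$.
\end{lem}

\begin{proof}
Take a box $U\subset P$ centered at $g(y)$, of size depending only on $K$, $L$ and $\rho$, that contains every square whose image comes within $K$ of $y$. The boundary of $g_\#Q$ lies within $C$ of $g(\partial Q)$, so it misses $U$ if $K'$ is large. Thus $g_\#Q$ has the same coefficient $\epsilon$ on all the squares of $U$. By Lemma \ref{homotopy}, within distance $K$ of $y$ we have $Q=f_\#g_\#Q=\epsilon z$. As $Q$ has squares there, $\epsilon=1$.
\end{proof}

\begin{prop}\label{few}
There is a constant $N$ such that $S$ has at most $N$ singular vertices.
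\end{prop}

\begin{proof}
Let $r$ be large, and let $B=[-4r,4r]^2$. The loop $f(\partial B)$ has a filling in $Y$ with at most $Cr^2$ squares. Let $D\to Y$ be a disc diagram of least area for this loop {\em in $Y$}. Then $D$ has at most $Cr^2$ squares and is reduced. The link of an interior vertex of $D$ therefore maps to an immersed loop in a link of $X$, and has length at least four. So $D$ is itself a CAT(0) square complex.

By (X3), the chain carried by $D$ is $f_\#B$. Consequently, every vertex $y$ of $S$ with $g(y)\in[-r,r]^2$ is the image of a vertex of $D$.

Let $\pi$ be the composition of $D\to Y$ with $g$. It is $C$-Lipschitz, and takes $\partial D$ to within $C$ of $\partial B$. Hence there is $s\geq r/C$ such that each vertex of $D$ that $\pi$ maps into $[-2r,2r]^2$ has CAT(0) distance more than $s$ from $\partial D$. Let $E$ be the set of these vertices that have valence at least five. We claim that $|E|\leq C$.

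Fix a vertex $o\in\partial D$. At $e\in E$, the total angle is at least $5\pi/2$. So the directions making an angle of at least $\pi$ with the geodesic $[e,o]$ contain an arc of length $\pi/2$. Shoot geodesics of length $s$ from $e$ in these directions, and discard the finitely many that hit another vertex. Those that remain sweep out a set $V_e$ of area $\pi s^2/4$. If $x\in V_e-\{e\}$, then $[o,x]=[o,e]\cup[e,x]$, and $e$ is the last vertex on this geodesic. The sets $V_e-\{e\}$ are therefore disjoint. Thus $|E|\,\pi s^2/4\leq Cr^2$, which proves the claim.

Now let $y$ be a vertex of $S$ with $g(y)\in[-r,r]^2$, and let $\tilde y\in D$ map to $y$. Let $R$ be a constant larger than the number $K'(2)$ of Lemma \ref{patch}. Suppose that no point of $E$ lies within $2R$ of $\tilde y$. Then all the vertices of $D$ within $2R$ of $\tilde y$ are regular. An immersed loop of length four in a simple graph is embedded, so developing from $\tilde y$ and applying (X1) gives a patch of radius $R$ in $Y$ centered at $y$. By Lemma \ref{patch}, $y$ is regular in $S$.

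So all the singular vertices $y$ with $g(y)\in[-r,r]^2$ lie within $2R$ of the image of $E$, and their number is bounded by a constant. As $r$ was arbitrary, the proposition follows.
\end{proof}

Finally, we use patches to put coordinates on regions of $P$. Let $Q\subset S$ be a patch of radius $R$ whose center is within $K_0$ of $f(p)$. Assume that $R$ exceeds a suitable constant, and put $s=\lfloor R/8L\rfloor$.

If $q\in p+[-2s,2s]^2$, then $f(q)$ is within $K_0$ of $Q$, and at distance at least $R/3$ from $\partial Q$. The second assertion holds because $d(f(p),f(q))\leq R/2$. The first follows by induction along a geodesic from $p$ to $q$. At each step the new image is within $K_0+L$ of a vertex deep inside $Q$, and within $K_0$ of $S$, and $S$ agrees with $Q$ there by Lemma \ref{patch}.

Let $\Phi(q)=(x(q),y(q))$ be the coordinates in $Q$ of a vertex nearest to $f(q)$. Since $f$ is Lipschitz, and $g$ is Lipschitz along paths in $Q$, the map $\Phi$ is a $(C,C)$-quasi-isometric embedding.

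\begin{defn}
We call the box $p+[-s,s]^2$, together with $Q$ and $\Phi$, a {\em chart} of size $s$ centered at $p$. Its {\em middle box} is $p+[-s/2,s/2]^2$.
\end{defn}

\section{The rigidity of planes whose lines have three sides}\label{three}

We now show that a coarsely embedded plane lies close to a flat if all of its rows and columns have a third side. We first see that each row or column is mapped near a path with boundedly many bends. We then see that the bends of the rows are incompatible with those of the columns.

By a {\em grid line} we mean a horizontal or vertical line in the 1-skeleton of $P$. For a grid line $\ell$, let $P_\ell$ be the result of gluing a tiled half-plane to $P$ along $\ell$. Thus $P_\ell$ is the product of a line and an infinite tripod.

\begin{defn}
An $(L,\rho)$-embedding $f\co P\to X$ is {\em 3-sided} if, for every grid line $\ell$, it extends to an $(L,\rho)$-embedding of $P_\ell$.
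\end{defn}

\begin{thm}\label{flat}
Let $f\co P\to X$ be a 3-sided $(L,\rho)$-embedding. Then $f$ is a $(C,C)$-quasi-isometric embedding, and $f(P)$ is within Hausdorff distance $C$ of a flat $F$. Each grid line is mapped to within Hausdorff distance $C$ of a straight line in $F$. Horizontal lines give one of the two directions of $F$, and vertical lines give the other.
\end{thm}

For the rest of this section, $f$ is 3-sided and we keep the notation of Section \ref{planes}. Fix a grid line $\ell$. Let $\Pi_1,\Pi_2,\Pi_3$ be the three half-planes of $P_\ell$, with $P=\Pi_1\cup\Pi_2$. Extend $f_\#$ over $\Pi_3$, and put $c_i=f_\#\Pi_i$.

Each $\Pi_i\cup\Pi_j$ is a plane, so Section \ref{planes} applies to it. Let $S_{ij}$ be the support of $c_i+c_j$, so that $S_{12}=S$. A square of $X$ belongs to none or to exactly two of the $S_{ij}$. For $\{i,j,k\}=\{1,2,3\}$, let $A_i$ be the set of squares common to $S_{ij}$ and $S_{ik}$. The $A_i$ are disjoint, and $A_i+A_j=c_i+c_j$ is a cycle. Hence
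$$\Sigma=\partial A_1=\partial A_2=\partial A_3$$
is a well-defined 1-cycle, and it is contained in $S$.

Outside the $C$-neighborhood of $f(\ell)$ the chains $c_i$ are disjoint, so $A_i=c_i$ there. In particular, $\Sigma$ lies within $C$ of $f(\ell)$. Call a vertex of $\Sigma$ {\em exceptional} if it is singular in some $S_{ij}$. By Proposition \ref{few}, there are at most $3N$ exceptional vertices.

\begin{lem}\label{sigma}
At a vertex that is not exceptional, $\Sigma$ has exactly two edges, and they form a straight path.
\end{lem}

\begin{proof}
Let $\Lambda_i$ be the link of the vertex in $A_i$. These three graphs have no edges in common. They have the same vertices of odd degree, namely those given by the edges of $\Sigma$. The union of any two of them is a 4-cycle, so each has two edges.

Thus $\Lambda_1$ is either a path of length two, or a pair of opposite edges of the 4-cycle $\Lambda_1\cup\Lambda_2$. In the second case, $\Lambda_3$ must consist of the two diagonals of that 4-cycle, which creates a triangle in a link of $X$. In the first case, the odd vertices are two opposite vertices of the 4-cycle, as required.
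\end{proof}

\begin{lem}\label{broken}
There is a constant $N'$ with the following property. Any segment $I$ of a grid line that is contained in a chart is a union of at most $N'$ intervals, on each of which one of the coordinates $x,y$ varies by at most $C$.
\end{lem}

\begin{proof}
We may assume that the chart is large. Let $Q$ be its patch, of radius $R$, and let $\ell$ be the grid line containing $I$. By Lemma \ref{patch}, $S$ agrees with $Q$ near all the points of $Q$ that we consider below.

First, $f(q)$ is within $C$ of $\Sigma$ for each $q\in I$. To see this, move from $q$ perpendicularly to $\ell$ by a large constant, to points $q_1\in\Pi_1$ and $q_2\in\Pi_2$. Near $f(q_i)$ there is a square of $S$, and it belongs to $A_i$. These two squares are joined by a chain of adjacent squares of $Q$ of bounded length. Some edge of this chain separates a square of $A_1$ from a square of $A_2$, and that edge lies in $\Sigma$.

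Now remove from $I$ the $K$-neighborhoods of the images under $g$ of the exceptional vertices, where $K$ is a large constant. We have removed at most $3N$ intervals of bounded length. Let $J$ be a component of what is left, let $q\in J$, and take a vertex of $\Sigma$ within $C$ of $f(q)$. By Lemma \ref{sigma}, we can follow $\Sigma$ straight on from this vertex in both directions, until we reach an exceptional vertex or come within $R/6$ of $\partial Q$. This gives a straight segment $\sigma$ in $Q$.

The restriction of $g$ to $\sigma$ is a $(C,C)$-quasi-isometric embedding into the $C$-neighborhood of $\ell$. The ends of $\sigma$ are far from the vertex we started at, so they are mapped to opposite sides of $q$. By our choice of where to stop, they are mapped beyond the ends of $J$. Hence $J$ lies within $C$ of $g(\sigma)$, and so $f(J)$ lies within $C$ of $\sigma$. One coordinate is constant on $\sigma$, and the lemma follows.
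\end{proof}

To remove the bends we need a fact about maps of the plane. Its proof is in the appendix.

\begin{lem}\label{planar}
Let $U\subset\R^2$ be an open rectangle with sides parallel to the axes, and let $(x,y)\co U\to\R^2$ be continuous and injective. Suppose that every compact horizontal or vertical segment in $U$ is a union of at most $N'$ intervals, on each of which $x$ or $y$ is constant. Then on each such segment, $x$ or $y$ is constant.
\end{lem}

\begin{lem}\label{straight}
If $I$ is a segment of a grid line that is contained in the middle box of a chart, then one of the coordinates $x,y$ varies by at most $C$ on $I$.
\end{lem}

\begin{proof}
Divide $I$ as in Lemma \ref{broken}, and give each interval a type, according to which coordinate is nearly constant on it. Let $\lambda$ be the largest number such that there are intervals of both types with length at least $\lambda$, or $\lambda=0$ if only one type occurs. One of the coordinates varies by at most $C(\lambda+1)$ on $I$, so it is enough to bound $\lambda$ by a constant.

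Among the intervals of length at least $\lambda$, there are two of different types with only shorter intervals between them. So $I$ contains a segment $J$, of length between $2\lambda$ and $N'\lambda$, whose initial and final subsegments of length $\lambda$ have different types. As $I$ lies in the middle box, the $\lambda$-neighborhood of $J$ lies in the chart.

Suppose that there is a sequence of examples, with the same $L$ and $\rho$, in which $\lambda\to\infty$. Translate, rescale the domain and range of $\Phi$ by $1/\lambda$, and pass to a subsequence. The maps converge to a bilipschitz embedding $(x,y)$ of a rectangle containing the limit of the segments $J$. By Lemma \ref{broken}, this embedding satisfies the hypothesis of Lemma \ref{planar}, so one coordinate is constant on the limit segment. But the other coordinate is constant on a subsegment of length one. This contradicts injectivity.
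\end{proof}

If a long horizontal segment and a long vertical segment in a middle box cross at their midpoints, then Lemma \ref{straight} gives different coordinates for them. This is because a large cross has no $(C,C)$-quasi-isometric embedding in a line.

\begin{proof}[Proof of Theorem \ref{flat}]
We first show that $S$ has no singular vertices. By Proposition \ref{few} it has finitely many. Let $B=[-r,r]^2$, where $r$ is so large that $g$ maps all of them into $[-r/2,r/2]^2$. Since $g$ is Lipschitz along paths in $S$, every vertex of $\partial B$ is the center of a chart of size $s\geq r/C$.

Consider one side of $B$. Choose points $p_0,\ldots,p_k$ along it from corner to corner, with consecutive points at most $s/4$ apart and with $k\leq C$. By Lemma \ref{straight}, the part of the grid line in the middle box at $p_j$ is mapped to within Hausdorff distance $C$ of a straight segment $\alpha_j$ in the corresponding patch $Q_j$.

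The segments $\alpha_j$ and $\alpha_{j+1}$ stay within $C$ of each other for a long distance, in a region where $S$, $Q_j$ and $Q_{j+1}$ agree. So they are parallel there. If we extend $\alpha_0$ straight on in $S$, it therefore runs parallel to each $\alpha_j$ in turn, at distance at most $jC$. As $k$ is bounded, we obtain a single straight segment that follows the image of the whole side at distance at most $C$, and continues well past both corners.

Do this for all four sides. In the chart at a corner of $B$, the segments of the two adjacent sides have different directions, so they cross at a vertex within $C$ of the image of the corner. We thus have a geodesic quadrilateral in $X$ with four right angles. By the Flat Quadrilateral Theorem \cite[II.2.11]{BH}, its convex hull is a Euclidean rectangle $W$. Since $\partial W$ is an edge loop and $X$ is two-dimensional, $W$ is a union of squares, and its interior vertices are regular in $W$.

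Each side of $W$ is convex, and its cubical neighborhoods are contractible. Hence $\partial W+f_\#\partial B$ bounds a finite chain lying within $C$ of $f(\partial B)$. By (X3), $W$ and $f_\#B$ agree outside the $C$-neighborhood of $f(\partial B)$. Given any vertex of $S$, we can take $r$ so large that $z$, $f_\#B$ and $W$ all agree near it. That vertex is therefore regular in $S$.

It follows that a vertex of $S$ near $f(0)$ is the center of patches of every radius, and the union of these is a flat $F\subset S$. These patches give charts whose middle boxes exhaust $P$. So $f(P)$ lies within $K_0$ of $F$, and $f$ is a $(C,C)$-quasi-isometric embedding. Also $F\subset Y$ lies within $C$ of $f(P)$.

By Lemma \ref{straight}, each grid line is mapped to within $C$ of a straight line in $F$. It is mapped coarsely onto that line, because $f$ is a quasi-isometric embedding. Parallel grid lines give parallel lines, and perpendicular ones give different directions, by the observation preceding this proof.
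\end{proof}

\begin{rmk}
Third sides are needed in both directions. Let $T$ be a trivalent tree with a chosen end, and write $u+t$ for the vertex $t$ steps from $u$ towards that end. Send $(u,t)\in T\times\Z$ to $(u+t,u)$ if $t\geq0$, and to $(u,u+|t|)$ if $t\leq 0$. This is a quasi-isometric embedding in $T\times T$, and it bends every line $\{u\}\times\Z$ through a right angle.
\end{rmk}

\section{The coarse rigidity of commensurizer subgroups}

We now apply Theorem \ref{flat} to the standard flats of a right-angled Artin group. If $\Lambda$ is triangle-free, then the universal cover $X_\Lambda$ of its Salvetti complex is a CAT(0) square complex whose 1-skeleton is the Cayley graph of $A(\Lambda)$. Subgroups generated by sets of vertices are isometrically embedded, and the centralizer of a nontrivial power of $v$ is $\langle\st(v)\rangle=\langle v\rangle\times\langle\lk(v)\rangle$. See \cite{Charney} for these facts.

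Two straight lines in $X$ at finite Hausdorff distance bound a flat strip, which is tiled by squares. In particular, they cross the same hyperplanes. The union of all the lines parallel to a given straight line, its {\em parallel set}, is a convex subcomplex $\R\times T$, where $T$ is a tree \cite[II.2.13, II.2.14]{BH}.

\begin{thm}\label{main}
Let $\Gamma$ be a triangle-free graph in which every vertex has degree at least two, let $X$ be a CAT(0) square complex, and let $f\co A(\Gamma)\to X$ be a coarse embedding. Then, up to uniformly bounded Hausdorff distance, $f$ takes standard flats to flats, standard geodesics to straight lines, and cosets of the commensurizers of generators to convex subcomplexes of the form $\R\times T$, with $T$ a tree. The restriction of $f$ to each of these cosets is a quasi-isometric embedding.
\end{thm}

\begin{proof}
After moving $f$ a bounded distance, we may assume that it is an $(L,\rho)$-embedding into the vertex set of $X$.

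Consider a standard flat $g\langle v,w\rangle$. Let $w'\neq w$ be another neighbor of $v$. Then $w$ and $w'$ are not adjacent, so $\langle v,w,w'\rangle$ is the product of $\langle v\rangle$ and a free group. For the grid line $\ell=gw^j\langle v\rangle$, the union of the flat with the half-plane
$$\{gw^j(w')^kv^i: k\geq0,\ i\in\Z\}$$
is an isometrically embedded copy of $P_\ell$. Lines in the $w$-direction are treated in the same way, using a second neighbor of $w$. So $f$ is 3-sided on every standard flat. Each standard geodesic lies in a standard flat, and Theorem \ref{flat} gives the assertions about flats and geodesics.

The coset $g\langle\st(v)\rangle$ is the union of the parallel geodesics $gh\langle v\rangle$, for $h$ in the free group $\langle\lk(v)\rangle$. Their images are uniformly close to straight lines. These lines are all parallel, so they have the form $\R\times\{\tau(h)\}$ in a single parallel set $\R\times T_1$. Adjacent elements $h$ give points $\tau(h)$ at uniformly bounded distance. So the subtree $T\subset T_1$ spanned by the $\tau(h)$ lies in a uniformly bounded neighborhood of these points, and $f(g\langle\st(v)\rangle)$ is at uniformly bounded Hausdorff distance from $\R\times T$.

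Finally, a coarse embedding between geodesic spaces that has coarsely dense image is a quasi-isometry. As $\R\times T$ is convex in $X$, the last assertion follows.
\end{proof}

The {\em extension graph} $\Gamma^e$ of Kim and Koberda \cite{KK} has a vertex for each conjugate of a generator, and two vertices are adjacent when they commute. Sending $g\langle v\rangle$ to $gvg^{-1}$ identifies its vertices with the parallel classes of standard geodesics. Two classes are adjacent exactly when they are the two directions of some standard flat.

\begin{thm}\label{ext}
Let $\Gamma$ be as in Theorem \ref{main}, and let $\Lambda$ have no cycles of length three or four. Then a coarse embedding $f\co A(\Gamma)\to A(\Lambda)$ takes standard geodesics to within uniformly bounded Hausdorff distance of standard geodesics, and induces an injective graph homomorphism $\Gamma^e\to\Lambda^e$.
\end{thm}

\begin{proof}
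Apply Theorem \ref{main} with $X=X_\Lambda$, and let $\alpha$ be a straight line close to $f(g\langle v\rangle)$. Suppose that the edges of $\alpha$ carry two different labels. These labels have at most one common neighbor in $\Lambda$, so all the edges of the parallel set of $\alpha$ that are transverse to $\alpha$ have the same label. The parallel set is then contained in a single flat.

However, $v$ has two neighbors, so $g\langle v\rangle$ lies in two standard flats at infinite Hausdorff distance from each other. These give two different flats in the parallel set of $\alpha$, a contradiction. So $\alpha$ has one label, and is a standard geodesic.

A coarse embedding preserves both finiteness and infiniteness of Hausdorff distances. It therefore induces an injection on parallel classes. By Theorem \ref{flat}, adjacent classes are sent to the two directions of a flat, which is then standard.
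\end{proof}

\section{Application to products of trees and other targets}

The {\em crossing graph} of $X$ has a vertex for each hyperplane, and an edge for each pair of hyperplanes that cross. The three corollaries in this section all come from the following observation.

\begin{prop}\label{crossing}
Let $X$ be a CAT(0) square complex with at least one square. If $A(\Gamma)$ coarsely embeds in $X$, then there is a graph homomorphism from $\Gamma$ to the crossing graph of $X$.
\end{prop}

\begin{proof}
By Wright's theorem \cite{Wright}, the asymptotic dimension of a CAT(0) cube complex is at most its dimension. So $\Z^3$ does not coarsely embed in $X$, and $\Gamma$ is triangle-free.

Repeatedly delete vertices of degree at most one from $\Gamma$, and call the remaining graph $\Gamma_0$. Theorem \ref{main} applies to $A(\Gamma_0)$. For each vertex $v$ of $\Gamma_0$, choose a straight line close to the image of $\langle v\rangle$, and a hyperplane $H_v$ that crosses it. If $v$ and $w$ are adjacent, their lines are parallel to the two directions of a flat. Hence $H_v$ and $H_w$ cross in that flat.

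This defines a homomorphism on $\Gamma_0$, whose image contains no isolated vertex of the crossing graph. Restore the deleted vertices in reverse order. Each has at most one neighbor when it is restored, so we can extend the homomorphism to it while still avoiding isolated vertices.
\end{proof}

\begin{cor}\label{trees}
The group $A(\Gamma)$ coarsely embeds in a product of two simplicial trees if and only if $\Gamma$ is bipartite.
\end{cor}

\begin{proof}
We may assume that each tree has an edge. The crossing graph of the product is bipartite, so Proposition \ref{crossing} gives one implication.

The converse is well known. If $\Gamma$ is bipartite, then the hyperplanes of $X_\Gamma$ with labels in either part are pairwise disjoint, and so are dual to a tree. The distance between two vertices of $X_\Gamma$ is the number of hyperplanes separating them. Hence $A(\Gamma)$ embeds isometrically in the product of the two trees.
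\end{proof}

\begin{cor}\label{hom}
Let $\Lambda$ be a triangle-free graph with at least one edge. If $A(\Gamma)$ coarsely embeds in $A(\Lambda)$, then there is a graph homomorphism $\Gamma\to\Lambda$.
\end{cor}

\begin{proof}
Labels give a homomorphism from the crossing graph of $X_\Lambda$ to $\Lambda$. Compose it with the homomorphism of Proposition \ref{crossing}.
\end{proof}

\begin{cor}\label{universal}
No CAT(0) square complex of bounded degree admits coarse embeddings of all two-dimensional right-angled Artin groups.
\end{cor}

\begin{proof}
Chepoi and Hagen \cite{CH} proved that the contact graph of a CAT(0) square complex of bounded degree has finite chromatic number. The crossing graph is a subgraph of it. On the other hand, there are triangle-free graphs of arbitrarily large chromatic number \cite{Myc}. Proposition \ref{crossing} now applies, unless the complex has no squares. In that case it is a tree, and admits no coarse embedding of $\Z^2$.
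\end{proof}

\section{When $A(C_m)$ coarsely embeds in $A(C_n)$}

Our last application is the following.

\begin{cor}\label{cycles}
Let $m,n\geq 5$. The following are equivalent.
\begin{enumerate}
\item $A(C_m)$ coarsely embeds in $A(C_n)$.
\item $A(C_m)$ quasi-isometrically embeds in $A(C_n)$.
\item Either $m=n$, or $m=n+p(n-4)+q(n-2)$ for integers $p\geq 1$, $q\geq 0$.
\end{enumerate}
\end{cor}

That (3) implies (2) is the construction of Bader, Bensaid and Petyt \cite{BBP2}, and clearly (2) implies (1). For the remaining implication we must understand the cycles in $\Lambda^e$, where $\Lambda=C_n$. The analogous analysis for subgroups is in \cite{KK}, and for quasi-isometric embeddings in \cite{BBP2}. We give a direct argument.

The graph $\Lambda^e$ has no cycles of length three or four, because $\Lambda$ has none \cite[Section 3]{KK}. Call the conjugates $g\Lambda g^{-1}\subset\Lambda^e$ {\em chambers}.

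For a vertex $u$ of $\Lambda^e$, define a graph $T_u$ as follows. For each chamber containing $u$, join the two neighbors of $u$ in that chamber by an edge. Then $T_u$ is a tree. Indeed, we may assume that $u$ is a generator, with neighbors $a$ and $b$ in $\Lambda$. The chambers containing $u$ are the conjugates of $\Lambda$ by elements of $\langle u\rangle\times\langle a,b\rangle$, so $T_u$ is the Bass--Serre tree of $\langle a\rangle*\langle b\rangle$.

\begin{lem}\label{separate}
If an embedded cycle $c$ in $\Lambda^e$ is not a chamber, then there is a vertex $v$ of $\Lambda^e$ such that $c-\st(v)$ is disconnected.
\end{lem}

\begin{proof}
For a vertex $w$ of $\Lambda^e$, let $K_w\subset X_\Lambda$ be the parallel set of the standard geodesics in the class $w$. It is convex, and $K_w$ meets $K_{w'}$ whenever $w$ and $w'$ are adjacent. Each hyperplane is dual to the standard geodesics of a single class $v$, and it crosses $K_w$ exactly when $w\in\st(v)$.

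If the $K_w$, for $w\in c$, had a common vertex $g$, then $c$ would be the chamber $g\Lambda g^{-1}$. So by the Helly property for convex subcomplexes, two of them are disjoint, and are separated by a hyperplane $H$. Let $v$ be the class of $H$. For $w\notin\st(v)$, the set $K_w$ lies on one side of $H$, and adjacent vertices give the same side. Both sides occur among the vertices of $c-\st(v)$, so this set is disconnected.
\end{proof}

\begin{lem}\label{length}
Let $c$ be an embedded cycle of length $m$ in $\Lambda^e$. Then $m=n+p(n-4)+q(n-2)$ for some $p,q\geq0$. If $m$ has no such expression with $p\geq1$, then the following hold.
\begin{itemize}
\item[(a)] For each vertex $u$ of $c$, the two neighbors of $u$ on $c$ are joined in $T_u$ by a path whose vertices all lie on $c$.
\item[(b)] If $m\neq n$, then for some $u$ these two neighbors are not adjacent in $T_u$.
\end{itemize}
\end{lem}

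\begin{proof}
We induct on $m$. The statement is clear for a chamber, so let $v$ be as in Lemma \ref{separate}. The closures of the components of $c-\st(v)$ are arcs $\alpha_1,\ldots,\alpha_k$, with $k\geq2$. Each joins two different neighbors of $v$, and so closes up through $v$ to an embedded cycle $c_i$ of length $|\alpha_i|+2$.

Since $|c_i|\geq5$, each arc has at least three edges. So each $c_i$ is shorter than $c$, and the inductive hypothesis applies to it. Put $\delta=\sum_i(|c_i|-n)$. This is a nonnegative integer combination of $n-4$ and $n-2$.

No two neighbors of $v$ are adjacent. So if $v\notin c$, then $c$ is the union of the arcs, and
$$m=k(n-2)+\delta=n+(n-4)+(k-2)(n-2)+\delta.$$
This is an expression with $p\geq1$. If $v\in c$, then $c$ has two further edges, and
$$m=k(n-2)+2+\delta=n+(k-1)(n-2)+\delta.$$
This proves the first assertion.

Suppose now that $m$ has no expression with $p\geq1$. Then $v\in c$, and no $|c_i|$ has such an expression either. So (a) holds for each $c_i$, and all the vertices of $c_i$ lie on $c$. Number the arcs so that $\alpha_i$ runs from $w_{i-1}$ to $w_i$, where $w_0$ and $w_k$ are the neighbors of $v$ on $c$.

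At $w_0$, at $w_k$ and at the interior vertices of the arcs, (a) for $c$ follows directly from (a) for one of the $c_i$. At $w_i$, with $0<i<k$, the two neighbors on $c$ are joined to $v$ in $T_{w_i}$ by paths with vertices on $c_i$ and on $c_{i+1}$ respectively, and we concatenate these.

It remains to consider $v$. The only vertices of $c_i$ adjacent to $v$ are $w_{i-1}$ and $w_i$. So (a) for $c_i$ says that they are adjacent in $T_v$. Thus $w_0,\ldots,w_k$ is an embedded path of length $k\geq2$ in the tree $T_v$. This gives (a) at $v$, and also (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cycles}]
Assume (1), and let $\Gamma=C_m$. Theorem \ref{ext} gives an injective homomorphism $\varphi\co\Gamma^e\to\Lambda^e$. Suppose that (3) fails. Then (a) and (b) of Lemma \ref{length} hold for every embedded cycle of length $m$ in $\Lambda^e$.

Let $c=\varphi(\Gamma)$, and let $u=\varphi(x)$ be a vertex of $c$ as in (b), with neighbors $u^-$ and $u^+$ on $c$. Put $c'=\varphi(x\Gamma x^{-1})$. The cycles $\Gamma$ and $x\Gamma x^{-1}$ meet exactly in the star of $x$ in $\Gamma$. Hence the only vertices common to $c$ and $c'$ are $u^-$, $u$ and $u^+$.

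The geodesic from $u^-$ to $u^+$ in the tree $T_u$ has an interior vertex, and every path in $T_u$ from $u^-$ to $u^+$ passes through it. By (a), this vertex lies on both $c$ and $c'$, which is a contradiction.
\end{proof}

\appendix

\section{Appendix}

Here we prove Lemma \ref{planar}. The proof shows that a family of bent rows, crossed by columns that are also piecewise parallel to the axes, would force the map to fold.

\begin{proof}[Proof of Lemma \ref{planar}]
Use coordinates $(s,t)$ on $U$. By symmetry it is enough to treat horizontal segments.

By injectivity, $x$ and $y$ are never both constant on a nondegenerate interval, and when one is constant the other is strictly monotone. So a compact horizontal segment is divided into at most $N'$ maximal intervals, on which $x$ and $y$ are alternately constant. Call the division points {\em bends}.

Bends persist under small changes of $t$. For suppose that $y(\cdot,t)$ is constant on a nondegenerate interval $I$. Then $x(\cdot,t)$ is not constant on $I$, and so neither is $x(\cdot,t')$ for $t'$ near $t$. Hence $y(\cdot,t')$ is constant on some nondegenerate subinterval of $I$. The same is true with $x$ and $y$ exchanged. It follows that every neighborhood of a bend at height $t$ contains a bend at each height $t'$ sufficiently near $t$.

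Suppose that some segment $[a_0,a_1]\times\{t\}$ has a bend. Choose a height $t_0$ at which the number of bends in $(a_0,a_1)$ is largest. At nearby heights there is then exactly one bend near each bend at height $t_0$, and there are no others. So we can find a closed rectangle $[s_-,s_+]\times[t_-,t_+]$ in which each horizontal segment has exactly one bend, at $s=\sigma(t)$. By persistence, $\sigma$ is continuous.

After shrinking $[t_-,t_+]$ and applying a symmetry of the target, we may assume the following, for continuous functions $b$ and $c$.
\begin{itemize}
\item For $s\leq\sigma(t)$, we have $y(s,t)=b(t)$, and $x$ is increasing in $s$.
\item For $s\geq\sigma(t)$, we have $x(s,t)=c(t)$, and $y$ is increasing in $s$.
\end{itemize}
Thus the image of the segment at height $t$ travels right to the point $(c(t),b(t))$, and then travels up. Shrink $[t_-,t_+]$ again, so that $x(s_-,t)<c(t')$ and $b(t')<y(s_+,t)$ for all $t$ and $t'$ in it.

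If $t\neq t'$, $c(t')\geq c(t)$ and $b(t')\geq b(t)$, then the point $(c(t),b(t'))$ lies on the images of both segments, which is impossible. So $b$ and $c$ are strictly monotone, in opposite senses. After reversing $t$ if necessary, $b$ is increasing and $c$ is decreasing.

On a vertical segment contained in the region $s\leq\sigma(t)$, the function $y=b(t)$ is injective. By hypothesis, $x$ must then be constant on that segment. In the same way, $y$ is constant on any vertical segment contained in the region $s\geq\sigma(t)$.

Suppose that $t_1<t_2$, and that $\sigma(t_1)\leq\sigma(t)$ for all $t\in[t_1,t_2]$. Then the segment $\{\sigma(t_1)\}\times[t_1,t_2]$ lies in the first region, and
$$x(\sigma(t_1),t_2)=c(t_1)>c(t_2).$$
This is impossible, since $x\leq c(t_2)$ at height $t_2$. So on every closed subinterval, $\sigma$ attains its minimum only at the right endpoint. That is, $\sigma$ is strictly decreasing.

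But now, for any $t_1<t_2$, the segment $\{\sigma(t_1)\}\times[t_1,t_2]$ lies in the second region, and
$$y(\sigma(t_1),t_2)=b(t_1)<b(t_2).$$
This is also impossible, since $y\geq b(t_2)$ at height $t_2$. Hence there are no bends.
\end{proof}

\end{document}
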